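\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{observation}{Observation}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{{#1}^\bullet}
\newcommand{\goes}[1]{\xrightarrow{#1}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\late}{\mathrm{late}}
\newcommand{\flow}{\mathrm{flow}}
\newcommand{\hp}{\mathrm{hp}}
\newcommand{\il}{\mathrm{int}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\Win}{\mathit{Win}}

\title{Causal Nets and Decidable Bisimilarities in~Place/Transition Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Two Petri nets are \emph{causal-net bisimilar}, or \emph{structure preserving
bisimilar}, if they can imitate each other step by step while building the same
causal net. This equivalence is known to be decidable for bounded nets. For
unbounded nets, where interleaving and history preserving bisimilarity are
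undecidable, its status has been open. Here we show that it is decidable for all
finite place/transition systems, and in fact 2-EXPTIME-complete. Decidability
extends to a coarser equivalence that only asks corresponding events to take
their tokens from corresponding events. We delimit these results by showing that
the linear time version of causal-net bisimilarity, and its version for the
collective token interpretation, are both undecidable.
\end{abstract}

\section{Introduction}

This paper settles a decision problem from the semantics of Petri nets: whether
causal-net bisimilarity can be checked for nets whose places may collect
unboundedly many tokens. We give an algorithm for all finite place/transition
systems (P/T systems), together with a matching lower bound.

Most behavioural equivalences are undecidable for such nets \cite{EN94}.
Jan\v{c}ar proved this for interleaving bisimilarity \cite{Jan95}. Taking
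causality into account does not help by itself. \emph{History preserving}, or
\emph{fully concurrent}, bisimilarity \cite{BDKP91} requires matched runs to have
the same causal order. It is decidable for safe and for bounded nets
\cite{Vog91,MP97}, but Esparza pointed out that Jan\v{c}ar's proof covers it in
the unbounded case \cite{Esp98}.

One way around this obstacle is to compare parts of markings independently of the
state in which they occur. This leads to \emph{place bisimilarity} \cite{ABS91},
shown decidable by Gorrieri \cite{Gor21}, and to \emph{resource bisimilarity},
shown decidable by Lomazova, Bashkin and Jan\v{c}ar \cite{LBJ22}. The price is
that these relations also depend on markings that are never reached.

Van Glabbeek's \emph{structure preserving bisimilarity} \cite{Gla15} does not
have this drawback. It links the tokens of two markings one by one, and lets the
links evolve with the run. Equivalently, it requires matched runs to have the
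same \emph{causal net}, whence Gorrieri's name \emph{causal-net bisimilarity}. It
lies between place bisimilarity and history preserving bisimilarity, and neither
the algorithm for the former nor the undecidability proof for the latter applies
to it. It is decidable for bounded nets, and Cesco and Gorrieri proved the same
for a coarser variant, \emph{i-causal-net bisimilarity} \cite{CG23}. These
procedures explore the reachable markings, whose number has no primitive
recursive bound \cite{MM81}. The unbounded case was left open in
\cite{Gor21,CG23}, and we are not aware of a later solution.

Our approach resembles the treatment of processes by van Glabbeek, Goltz and
Schicke-Uffmann \cite{GGS21}. They consider processes up to the \emph{swapping}
of Best and Devillers \cite{BD87}, which forgets which of two tokens in a place
was taken. Following a suggestion of Vogler, they then weaken swapping
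equivalence to a preorder, and reason about finite approximations only. We take
two similar steps for \emph{pairs} of processes. Single tokens can no longer be
swapped, since their histories are being compared. But the tokens fall into
\emph{bundles}, of finitely many types, and bundles of the same type can be
swapped. The associated preorder differs from that of \cite{GGS21}: it compares
the bundles left at the end of two runs, rather than their pasts. It is a
well-quasi-order, and any attack that refutes a bisimulation remains available
when moving up in it.

In this way we show that causal-net bisimilarity is 2-EXPTIME-complete. The upper
bound is new even for bounded nets. The method also decides i-causal-net
bisimilarity, and a still coarser equivalence that we call \emph{flow
bisimilarity}. The latter disregards the numbers of tokens and only records which
event passes tokens to which. History preserving bisimilarity records the
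transitive closure of this relation, so it is the passage to the transitive
closure that destroys decidability.

We borrow three tools. The length of attacks is bounded by Rackoff's
technique \cite{Rac78}, which Courtois and Schmitz extended to alternating
systems \cite{CS14}. Our lower bound combines their hardness theorem with
\emph{defender's forcing} \cite{JS08}. Our undecidability proofs refine the weak
simulation of counter machines from \cite{Jan95}.

Section~\ref{sec-nets} fixes notation, and Section~\ref{sec-proc} defines
processes and the bisimilarities. Section~\ref{sec-bundles} introduces bundles
and reduces the bisimilarities to a game on multisets. In
Section~\ref{sec-upper} we solve this game, and in Section~\ref{sec-lower} we
prove the lower bound. Finally, Section~\ref{sec-undec} shows that branching time
and the individual treatment of tokens are both needed for decidability.

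\section{Place/transition systems}\label{sec-nets}

A \emph{multiset} over a set $X$ is a function $A:X\to\N$. Sum, difference and
the order $\le$ are taken pointwise, $|A|:=\sum_x A(x)$, and $\emptyset$ is the
empty multiset. We write multisets as sums of their elements, as in $p+2q$. For a
finite set $Y$ and a function $\pi$, the image $\pi(Y)$ is the multiset
$\sum_{y\in Y}\pi(y)$.

\begin{definition}\rm
A \emph{net} $N$ consists of
\begin{itemize}
\item finite disjoint sets $S$ of \emph{places} and $T$ of \emph{transitions},
\item for each $t\in T$ a \emph{preset} $\pre t\in\N^S\setminus\{\emptyset\}$, a
  \emph{postset} $\post t\in\N^S$ and a \emph{label} $\ell(t)$, and
\item an \emph{initial marking} $M_0\in\N^S$.
\end{itemize}
\end{definition}
Nets are given as input with all numbers in binary. We specify a transition with
preset $A$, postset $B$ and label $a$ as $A\goes{a}B$.

A transition $t$ is \emph{enabled} at a marking $M\in\N^S$ if $\pre t\le M$, and
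\emph{firing} it yields $M-\pre t+\post t$. A \emph{trace} is the sequence of
labels of a firing sequence from $M_0$. A relation between the markings of two
nets is an \emph{interleaving bisimulation} if, from any related pair, each
firing on either side can be answered by an equally labelled firing on the other
side, leading to a related pair. We write $N_1\approx_\il N_2$ if such a relation
contains the pair of initial markings.

\section{Processes and bisimulations}\label{sec-proc}

We recall the processes of Goltz and Reisig \cite{GR83}, and then compare
processes of two nets at several levels of detail. Only finite processes are
needed.

\subsection{Processes}

\begin{definition}\rm Let $N$ be a net.
\begin{itemize}
\item A \emph{causal net} is a finite acyclic bipartite directed graph on a set
  $B$ of \emph{conditions} and a set $E$ of labelled \emph{events}, in which each
  condition has at most one incoming and at most one outgoing arc. We write
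  $\pre e$ and $\post e$ for the sets of predecessors and successors of an event
  $e$. We put $E^\bot:=E\cup\{\bot\}$, where $\bot$ is a fresh symbol, and write
  $\post\bot$ for the set of conditions without incoming arc.
\item A \emph{process} $P$ of $N$ is a causal net with a map $\pi$ from $B$ to
  $S$ and from $E$ to $T$, such that $\pi(\post\bot)=M_0$, and each event $e$ has
  the label of $\pi(e)$ and satisfies $\pi(\pre e)=\pre{\pi(e)}$ and
  $\pi(\post e)=\post{\pi(e)}$.
\item $P$ is \emph{initial} if it has no events. Its \emph{end} $P^\circ$ is the
  set of conditions without outgoing arc.
\item $P\goes{e}P'$ means that the process $P'$ arises from $P$ by adding an
  event $e$, its arcs and the conditions $\post e$. We call this an
  \emph{extension} of $P$.
\end{itemize}
\end{definition}

\begin{observation}\label{obs-ext}\rm
For every $t\in T$ and $X\subseteq P^\circ$ with $\pi(X)=\pre t$ there is an
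extension $P\goes{e}P'$ with $\pi(e)=t$ and $\pre e=X$. Every extension is of
this form, and $P'^\circ=(P^\circ\setminus X)\cup\post e$.
\end{observation}
Every process can be built from an initial one by successive extensions. If the
added events are mapped to $t_1,\dots,t_n$, then $\sigma=t_1\cdots t_n$ is a
firing sequence leading to $\pi(P^\circ)$, and we call $P$ a process \emph{of}
$\sigma$.

For $x\in E^\bot$ and $e\in E$ let $w(x,e):=|\post x\cap\pre e|$ be the number of
tokens passed from $x$ to $e$; this is the \emph{token flow} of \cite{JLD09}.
Write $x\prec e$ if $w(x,e)>0$. The \emph{causal order} is the transitive closure
of $\prec$ on $E$.

\subsection{Matching processes}

From now on $N_1$ and $N_2$ are nets, with places $S_i$, transitions $T_i$ and
initial markings $M_i$. The components of a process $P_i$ of $N_i$ carry the
index $i$.

\begin{definition}\rm Let $P_1$ and $P_2$ be processes of $N_1$ and $N_2$.
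The triple $(P_1,f,P_2)$ is a \emph{$\cn$-matching} if $f$ is a label-preserving
isomorphism between their causal nets. For the other kinds of matching, $f$ is a
label-preserving bijection from $E_1$ to $E_2$, and $f(\bot):=\bot$. The triple is
\begin{itemize}
\item a \emph{$\late$-matching} if $w_1(x,e)=w_2(f(x),f(e))$ and
  $|\post x|=|\post{f(x)}|$ for all $x\in E_1^\bot$ and $e\in E_1$,
\item a \emph{$\flow$-matching} if $x\prec_1 e\Leftrightarrow f(x)\prec_2 f(e)$
  for all $x\in E_1^\bot$ and $e\in E_1$,
\item an \emph{$\hp$-matching} if $f$ is an isomorphism of the causal orders.
\end{itemize}
\end{definition}

\begin{definition}\rm Let $\kappa\in\{\cn,\late,\flow,\hp\}$.
\begin{itemize}
\item A \emph{response} in a $\kappa$-matching $(P_1,f,P_2)$ to an extension
  $P_1\goes{e_1}P_1'$ is a $\kappa$-matching $(P_1',f',P_2')$ with
  $P_2\goes{e_2}P_2'$ and $f\subseteq f'$. Responses to extensions of $P_2$ are
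  defined symmetrically.
\item A \emph{$\kappa$-bisimulation} is a set of $\kappa$-matchings that
  contains, for each of its members $(P_1,f,P_2)$, a response to every extension
  of $P_1$ or $P_2$.
\item $N_1\approx_\kappa N_2$ iff some $\kappa$-bisimulation contains a matching
  of initial processes.
\end{itemize}
\end{definition}
Here $\approx_\cn$ is causal-net bisimilarity and $\approx_\hp$ is history
preserving bisimilarity. A $\late$-matching is the restriction to events of an
isomorphism of causal nets. So it leaves open, until they are consumed, how the
conditions produced by corresponding events are paired. Thus $\approx_\late$
renders in our notation the i-causal-net bisimilarity of \cite{CG23}. We call
$\approx_\flow$ \emph{flow bisimilarity}.

\begin{observation}\label{obs-incl}\rm
${\approx_\cn}\subseteq{\approx_\late}\subseteq{\approx_\flow}\subseteq
{\approx_\hp}\subseteq{\approx_\il}$.
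\end{observation}
For the first inclusion restrict each $f$ to events. For the last one relate
$\pi_1(P_1^\circ)$ to $\pi_2(P_2^\circ)$ and use Observation~\ref{obs-ext}.

The first three inclusions are strict. Take the net with initial marking $z+p+q$
and transitions $z+p\goes{a}\emptyset$, $z+p\goes{b}\emptyset$ and
$z+q\goes{c}\emptyset$. Letting $b$ consume $z+q$ instead preserves
$\approx_\late$ but not $\approx_\cn$. Letting $a$ produce a token that is never
used preserves $\approx_\flow$ but not $\approx_\late$. Finally, in a net that
performs $a$, $b$ and $c$ in sequence, an extra place from $a$ to $c$ preserves
$\approx_\hp$ but not $\approx_\flow$.

\section{Swapping bundles of tokens}\label{sec-bundles}

In this section and the next, $\kappa$ is one of $\cn$, $\late$ and $\flow$.

\begin{definition}\rm Let $m=(P_1,f,P_2)$ be a $\kappa$-matching.
\begin{itemize}
\item For $\kappa=\cn$, the \emph{bundles} of $m$ are the pairs
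  $(\{b\},\{f(b)\})$ with $b\in P_1^\circ$. Otherwise they are the pairs
  $(\post x\cap P_1^\circ,\ \post{f(x)}\cap P_2^\circ)$ with $x\in E_1^\bot$,
  except for $(\emptyset,\emptyset)$.
\item The \emph{type} of a bundle $(X_1,X_2)$ is $(\pi_1(X_1),\pi_2(X_2))$.
\item The \emph{profile} $\widehat m$ is the multiset of the types of the bundles
  of $m$.
\end{itemize}
\end{definition}
Each condition in $P_1^\circ$ or $P_2^\circ$ lies in exactly one bundle. All
types belong to a finite set $D$. For $\kappa=\cn$ we take $D:=S_1\times S_2$; a
profile is then a \emph{linking} in the sense of \cite{Gla15}, and it has a
\emph{projection} on each side, which is a marking. Otherwise $D$ consists of the
pairs $(A_1,A_2)\neq(\emptyset,\emptyset)$ in which each $A_i$ is below $M_i$ or
below the postset of a transition of $N_i$.

Two bundles of the same type can exchange their roles in any continuation of $m$,
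provided this is done on both sides at once. So bundles behave like the
indistinguishable tokens of a net with set of places $D$. We now describe how
these tokens move. The definition is stated for side~1, and applies symmetrically
to side~2.

\begin{definition}\label{df-attack}\rm\mbox{}
\begin{itemize}
\item An \emph{attack} $\alpha$ on side 1 consists of a transition $t\in T_1$ and
  a list of pairs $(\tau_1,Y_1),\dots,(\tau_k,Y_k)$, where
  $\tau_j=(A_1^j,A_2^j)\in D$, $\emptyset\neq Y_j\le A_1^j$ and
  $\sum_j Y_j=\pre t$. Its \emph{cost} is $c_\alpha:=\tau_1+\dots+\tau_k\in\N^D$.
\item An \emph{answer} to $\alpha$ consists of a transition $u\in T_2$ with
  $\ell(u)=\ell(t)$ and multisets $Z_j$ with $\emptyset\neq Z_j\le A_2^j$ and
  $\sum_j Z_j=\pre u$. For $\kappa=\late$ we also require $|Z_j|=|Y_j|$ for all
  $j$, and $|\post u|=|\post t|$.
\item For $\kappa=\cn$, a \emph{result} of this answer is any linking with
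  projections $\post t$ and $\post u$. Otherwise its only result is the multiset
  made up of $(\post t,\post u)$ and the pairs $(A_1^j-Y_j,\,A_2^j-Z_j)$,
  omitting $(\emptyset,\emptyset)$.
\item $R_\alpha\subseteq\N^D$ is the set of all results of all answers to
  $\alpha$.
\end{itemize}
\end{definition}
There are finitely many attacks, as $k\le|\pre t|$, and each $R_\alpha$ is
finite. An extension $P_1\goes{e}P_1'$ \emph{realises} $\alpha$ in $m$ if
$\pi_1(e)=t$ and the bundles meeting $\pre e$ can be listed so that the $j$th has
type $\tau_j$ and its intersection with $\pre e$ has image $Y_j$.

The next lemma plays the part of Observations~5 and~6 of \cite{GGS21}, which
relate single processes, up to swapping, to markings.

\begin{lemma}\label{lem-profile}\rm Let $m=(P_1,f,P_2)$ be a $\kappa$-matching.
\begin{itemize}
\item[(a)] Every extension of $P_1$ or $P_2$ realises an attack $\alpha$ with
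  $c_\alpha\le\widehat m$, and every such attack is realised by some extension.
\item[(b)] If an extension realises $\alpha$, the profiles of the responses to it
  are exactly the multisets $\widehat m-c_\alpha+r$ with $r\in R_\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
We treat side 1.

(a) Given an extension by $e$, list the bundles that meet $\pre e$. As they are
distinct, the resulting attack has cost at most $\widehat m$. Conversely, if
$c_\alpha\le\widehat m$, choose distinct bundles of types $\tau_1,\dots,\tau_k$,
and in the first component of the $j$th a subset with image $Y_j$. Apply
Observation~\ref{obs-ext} to the union of these subsets.

(b) Let the extension add $e_1$, and let $P_2\goes{e_2}P_2'$ be an extension with
the same label. For $\kappa=\flow$, the map $f\cup\{(e_1,e_2)\}$ gives a matching
iff $\pre{e_2}$ meets exactly the bundles that $\pre{e_1}$ meets. For
$\kappa=\late$ it must moreover meet each of them in equally many conditions, and
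$|\post{e_1}|=|\post{e_2}|$ is needed. For $\kappa=\cn$, the isomorphisms
extending $f$ exist only if $\pre{e_2}=f(\pre{e_1})$, which again says that the
same bundles are met; they are then given by the bijections from $\post{e_1}$ to
$\post{e_2}$.

In each case a response thus yields an answer, with $u=\pi_2(e_2)$ and $Z_j$ the
image of the part of $\pre{e_2}$ in the $j$th bundle. By
Observation~\ref{obs-ext}, every answer arises from an extension of $P_2$ in this
way. The bundles that are not met stay as they are. Those that are met lose the
consumed conditions, and $\post{e_1}$ and $\post{e_2}$ form the new bundles. For
$\kappa=\cn$, the bijections between these two sets give precisely the linkings
with projections $\post t$ and $\post u$. So the new profiles are as stated.
\qed
\end{proof}

\begin{definition}\rm Let $D$ be a finite set.
\begin{itemize}
\item A \emph{game} over $D$ is a finite set $G$ of pairs $(c,R)$, with a
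  \emph{cost} $c\in\N^D$ and a finite set $R\subseteq\N^D$.
\item Its \emph{winning sets} are $U_0:=\emptyset$,
\[U_{k+1}:=\{v\in\N^D\mid\exists(c,R)\in G.\ c\le v\ \wedge\
  \forall r\in R.\ v-c+r\in U_k\},\]
  and $U:=\bigcup_k U_k$.
\item $G_\kappa$ is the game consisting of the pairs $(c_\alpha,R_\alpha)$ for
  all attacks $\alpha$.
\end{itemize}
\end{definition}
The sets $U_k$ form an increasing chain, which is constant from any $k$ with
$U_k=U_{k+1}$ onwards. They are the positions from which an attacker can force,
within $k$ rounds, an attack without result.

\begin{proposition}\label{pr-game}\rm
A $\kappa$-matching $m$ belongs to some $\kappa$-bisimulation iff
$\widehat m$ is not in the winning set $U$ of $G_\kappa$.
\end{proposition}
\begin{proof}
Let $\widehat m\notin U$ and consider an extension, realising an attack $\alpha$.
Some $r\in R_\alpha$ has $\widehat m-c_\alpha+r\notin U$. For otherwise these
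finitely many multisets would lie in one $U_k$, giving $\widehat m\in U_{k+1}$.
By Lemma~\ref{lem-profile}(b) there is a response with this profile. Hence the
matchings with profile outside $U$ form a $\kappa$-bisimulation.

Conversely, we show by induction on $k$ that no member $m$ of a
$\kappa$-bisimulation has its profile in $U_k$. This is trivial for $k=0$. If an
attack $\alpha$ witnesses $\widehat m\in U_{k+1}$, some extension realises it by
Lemma~\ref{lem-profile}(a). By Lemma~\ref{lem-profile}(b) all responses to it
have their profile in $U_k$, so none belongs to the bisimulation, a
contradiction.
\qed
\end{proof}
For $\kappa=\cn$ this is in essence van Glabbeek's characterisation of structure
preserving bisimilarity through processes \cite{Gla15}.

\section{Causal-net bisimilarity is decidable}\label{sec-upper}

By Proposition~\ref{pr-game}, matchings with equal profiles are interchangeable.
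We now weaken this equivalence to the preorder $m\sqsubseteq m'$ given by
$\widehat m\le\widehat{m'}$. Additional bundles could in principle help either
player. However, an answer may only use the bundles that were attacked, so they
never help the defender.

Let $G$ be a game over a set $D$ of $d$ elements, and let $W\ge1$ bound the
entries of its costs.

\begin{lemma}\label{lem-mono}\rm
If $v\in U_k$ and $v'(\tau)\ge\min(v(\tau),kW)$ for all $\tau\in D$, then
$v'\in U_k$.
\end{lemma}
\begin{proof}
By induction on $k$, the case $k=0$ being void. Let $(c,R)$ witness
$v\in U_{k+1}$. Then $c(\tau)\le\min(v(\tau),W)\le v'(\tau)$ for all $\tau$. Let
$r\in R$. For each $\tau$, either $v'(\tau)\ge v(\tau)$, and then
$(v'-c+r)(\tau)\ge(v-c+r)(\tau)$, or $v'(\tau)\ge(k+1)W$, and then
$(v'-c+r)(\tau)\ge kW$. So $v'-c+r\in U_k$ by induction, and $(c,R)$ witnesses
$v'\in U_{k+1}$.
\qed
\end{proof}
In particular each $U_k$ is upward closed. By Dickson's lemma the chain of these
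sets becomes constant, which already suffices for decidability. The next lemma
says when this happens. Its proof follows \cite{Rac78,CS14}. Put
\[K_0:=1,\qquad K_d:=K_{d-1}+(WK_{d-1})^d.\]

\begin{lemma}\label{lem-bound}\rm
$U=U_{K_d}$, and $2WK_d\le(2W)^{(d+1)!}$.
\end{lemma}
\begin{proof}
We prove the first claim for all games, by induction on $d$. For $d=0$ there is
only one position, so the chain is constant from $U_1$ onwards.

Let $d\ge1$ and $\tau\in D$. Write $v^-$ for $v$ with the coordinate $\tau$
deleted. Let $U^-_k$ be the winning sets of the game obtained by deleting this
coordinate everywhere in $G$. Induction on $k$ gives:
\begin{itemize}
\item[(i)] if $v\in U_k$ then $v^-\in U^-_k$;
\item[(ii)] if $v^-\in U^-_k$ and $v(\tau)\ge kW$ then $v\in U_k$.
\end{itemize}
In both cases one uses the same pair $(c,R)$ as witness. For (ii) note that a
round requires, and removes, at most $W$ in the coordinate $\tau$.

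Now let $v\in U$ with $v(\tau)\ge WK_{d-1}$. By (i) and the induction hypothesis
$v^-\in U^-_{K_{d-1}}$, so $v\in U_{K_{d-1}}$ by (ii). As $\tau$ was arbitrary,
all entries of any $v\in U\setminus U_{K_{d-1}}$ are smaller than $WK_{d-1}$.
There are at most $(WK_{d-1})^d$ such $v$. The chain gains at least one of them
in each step until it becomes constant, so $U=U_{K_d}$.

For the second claim let $L_d:=2WK_d$, so $L_d\ge L_0=2W$. For $d\ge1$ we have
$K_d\le2(WK_{d-1})^d$, and hence
$L_d\le4W(L_{d-1}/2)^d\le2WL_{d-1}^d\le L_{d-1}^{d+1}$.
\qed
\end{proof}

\begin{proposition}\label{pr-solve}\rm
Let $H:=WK_d$. Then $v\in U$ iff $v\ge v_0$ for some
$v_0\in U\cap\{0,\dots,H\}^D$. The latter set can be computed in time polynomial
in $(2W)^{(d+2)!}$ and the size of $G$.
\end{proposition}
\begin{proof}
Let $\lfloor v\rfloor$ arise from $v$ by lowering all entries above $H$ to $H$.
For $k\le K_d$, Lemma~\ref{lem-mono} gives $v\in U_k$ iff
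$\lfloor v\rfloor\in U_k$. With Lemma~\ref{lem-bound} and upward closure, this
proves the first claim. It also allows us to compute
$U_k\cap\{0,\dots,H\}^D$ for $k=1,\dots,K_d$ in turn, testing
$\lfloor v-c+r\rfloor$ in place of $v-c+r$. Both $K_d$ and the number $(H+1)^d$
of positions are at most $(2W)^{(d+2)!}$.
\qed
\end{proof}

\begin{theorem}\label{thm-upper}\rm Let $N_1$ and $N_2$ be finite nets.
\begin{itemize}
\item[(a)] $N_1\approx_\cn N_2$ is decidable in doubly exponential time.
\item[(b)] $N_1\approx_\late N_2$ and $N_1\approx_\flow N_2$ are decidable in
  triply exponential time. Doubly exponential time suffices if the numbers of
  tokens in the initial markings and in the postsets are bounded by a constant.
\end{itemize}
\end{theorem}
\begin{proof}
Let $n$ be the size of the input. Each preset, postset and initial marking has at
most $2^n$ tokens, so we may take $W=2^n$. For $\kappa=\cn$ we have $d\le n^2$.
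Otherwise $d\le2^{n^{O(1)}}$, and $d\le n^{O(1)}$ under the restriction in (b).

An attack, and likewise an answer, is a transition with a list of at most $2^n$
items from a set of size $2^{n^{O(1)}}$. For $\kappa=\cn$ an answer has at most
$(2^n+1)^d$ results. So $G_\kappa$ can be written down in doubly exponential
time. By Proposition~\ref{pr-solve}, its winning set can then be computed within
the stated bounds.

By Proposition~\ref{pr-game}, it remains to check whether some matching of
initial processes has its profile outside $U$. For $\kappa=\cn$ these profiles
are the at most $(2^n+1)^d$ linkings with projections $M_1$ and $M_2$. Otherwise
there is at most one. It consists of the type $(M_1,M_2)$, or is empty if both
markings are, and for $\kappa=\late$ it exists only if $|M_1|=|M_2|$.
\qed
\end{proof}
The game $G_\cn$ does not depend on the initial markings. So one run of the
algorithm compares all markings of the two nets at once.

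\begin{corollary}\rm
The set of pairs $(M_1,M_2)$ of initial markings for which
$N_1\approx_\cn N_2$ is effectively definable in Presburger arithmetic.
\end{corollary}
\begin{proof}
The formula says that some linking with projections $M_1$ and $M_2$ is above none
of the finitely many $v_0$ from Proposition~\ref{pr-solve}.
\qed
\end{proof}

\section{Causal-net bisimilarity requires doubly exponential time}
\label{sec-lower}

An \emph{alternating vector addition system with states} (AVASS) has a finite set
$Q$ of states, $h$ counters, \emph{unary rules} $q\goes{u}p$ with
$u\in\mathbb Z^h$, \emph{fork rules} $q\to q_1\wedge q_2$, a root state $q_r$ and
a target state $q_f$. Let $\Win$ be the least subset of $Q\times\N^h$ that
contains $(q,v)$ whenever
\begin{itemize}
\item $q=q_f$, or
\item $(p,v+u)\in\Win$ for a unary rule $q\goes{u}p$, or
\item $(q_1,v),(q_2,v)\in\Win$ for a fork rule $q\to q_1\wedge q_2$.
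\end{itemize}
Courtois and Schmitz \cite{CS14} proved that \emph{state reachability}, the
question whether $(q_r,0)\in\Win$, is 2-EXPTIME-complete.

We may assume that each $u$ is zero or changes a single counter by $\pm1$. To
achieve this, represent a counter by separate counters for coins of values
$1,2,4,\dots$, up to the largest update. At each original state add loops that
exchange two equal coins for the next larger one, and back. Split each update or
exchange, through fresh states, into removals of single coins followed by
additions. This takes polynomial time and preserves the answer, since any
available amount can be changed into the coins needed to pay it.

\begin{theorem}\label{thm-lower}\rm
Every equivalence between $\approx_\cn$ and $\approx_\il$ is 2-EXPTIME-hard.
This holds already for nets without arc weights that have one initial token and
at most two tokens in each preset and postset.
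\end{theorem}
\begin{proof}
Given an AVASS, take places $c_1,\dots,c_h$ for the counters, two places $q,q'$
for each state $q$, and three places $\varphi_0,\varphi_1,\varphi_2$ for each
fork rule $\varphi$. We identify $v\in\N^h$ with the marking $\sum_i v(i)\,c_i$.
The transitions are as follows.
\begin{itemize}
\item For a unary rule $\rho=(q\goes{u}p)$, with $u^+$ and $u^-$ the positive and
  negative parts of $u$, there are the twins $q+u^-\goes{\rho}p+u^+$ and
  $q'+u^-\goes{\rho}p'+u^+$.
\item For a fork rule $\varphi=(q\to q_1\wedge q_2)$ there are
  $q\goes{\varphi}\varphi_i$ for $i=0,1,2$, and $q'\goes{\varphi}\varphi_i$ for
  $i=1,2$. Furthermore, for $i\in\{0,1,2\}$ and $j\in\{1,2\}$ there is
  $\varphi_i\goes{(\varphi,j)}q_j'$ if $i=j$, and
  $\varphi_i\goes{(\varphi,j)}q_j$ if $i\neq j$.
\item There is $q_f\goes{\checkmark}\emptyset$, with no counterpart for $q_f'$.
\end{itemize}
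The fork gadget is an instance of defender's forcing \cite{JS08}. Let $N_1$ and
$N_2$ be this net with initial markings $q_r$ and $q_r'$.

First we show, by induction on the definition of $\Win$, that $(q,v)\in\Win$
implies that $q+v$ and $q'+v$ are not interleaving bisimilar. If $q=q_f$, only
the former enables $\checkmark$. For a unary rule, the only reply to its
transition is the twin. For a fork rule, fire $q\goes{\varphi}\varphi_0$. The
reply leads to $\varphi_j+v$ for some $j\in\{1,2\}$. The label $(\varphi,j)$ then
forces the pair $q_j+v$, $q_j'+v$, to which the induction hypothesis applies. So
$(q_r,0)\in\Win$ implies $N_1\not\approx_\il N_2$.

For the converse let $\bar v:=\sum_i v(i)\,(c_i,c_i)$, and let $L$ consist of
\begin{enumerate}
\item all linkings that link each place only to itself,
\item the linkings $(q,q')+\bar v$ with $(q,v)\notin\Win$, and
\item the linkings $(\varphi_0,\varphi_j)+\bar v$, for
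  $\varphi=(q\to q_1\wedge q_2)$ and $j\in\{1,2\}$, with $(q_j,v)\notin\Win$.
\end{enumerate}
We check that from each member of $L$, every attack in $G_\cn$ whose cost it
covers has a result leading back into $L$. In case~1, answer with the same
transition.

In case~2 we have $q\neq q_f$. Answer a transition of a unary rule $q\goes{u}p$
with its twin, linking $p$ to $p'$ and any new counter token to its copy. This
leads to case~2, because $(p,v+u)\notin\Win$. Answer a transition into
$\varphi_1$ or $\varphi_2$, on either side, with the transition into the same
place, leading to case~1. Answer $q\goes{\varphi}\varphi_0$ with
$q'\goes{\varphi}\varphi_j$, for a $j$ with $(q_j,v)\notin\Win$. Such a $j$
exists because $(q,v)\notin\Win$, and we arrive in case~3.

In case~3, the label $(\varphi,j)$ leads to $(q_j,q_j')+\bar v$, which is in
case~2. The other label leads to case~1.

By induction on $k$ it follows that $L\cap U_k=\emptyset$. So
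$(q_r,0)\notin\Win$ implies $N_1\approx_\cn N_2$, by Proposition~\ref{pr-game}.
Since 2-EXPTIME is closed under complement, the theorem follows.
\qed
\end{proof}

\begin{corollary}\rm
Causal-net bisimilarity of finite nets is 2-EXPTIME-complete. So are
$\approx_\late$ and $\approx_\flow$ on nets whose postsets and initial markings
have at most $b$ tokens, for any fixed $b\ge2$.
\qed
\end{corollary}

\section{Linear time and collective tokens lead to undecidability}
\label{sec-undec}

The defender in our game cannot foresee later attacks, and cannot revise which
tokens were used. We show that lifting either restriction makes the problem
undecidable.

We use machines with two counters, initially zero, an initial state $q_0$ and a
final state $q_f$ without instructions. Every other state $q$ has either one
instruction $(q,+j,p)$, or two instructions $(q,-j,p)$ and $(q,0j,\tilde p)$.
These increment, decrement and test counter $j$. A \emph{weak run} is a
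consecutive sequence of instructions from $q_0$ that keeps the counters
non-negative. It is \emph{faithful} if it uses instructions $(q,0j,p)$ only when
counter $j$ is zero. It is undecidable whether a machine \emph{halts}, that is,
has a faithful run to $q_f$ \cite{Min67}. Below, the transition for an
instruction is labelled by that instruction, unless another label is shown.

\subsection{Linear time}

Call two nets \emph{causally equivalent} if their processes have the same causal
nets up to label-preserving isomorphism; cf.\ \cite{Old91,Gla15}.

\begin{theorem}\rm
Every equivalence between causal equivalence and equality of traces is
undecidable.
\end{theorem}
\begin{proof}
Given a machine, let $N_1$ have its states and $c_1,c_2$ as places, and initial
marking $q_0$. The instructions $(q,+j,p)$, $(q,-j,p)$ and $(q,0j,p)$ become
$q\to p+c_j$, $q+c_j\to p$ and $q\to p$. Add $q_f\goes{\checkmark}\emptyset$.

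The net $N_2$ has four copies $q^0,\dots,q^3$ of each state, places
$c_1,c_2,c_1^*,c_2^*$, and initial marking $q_0^0$. Each copy has the instruction
transitions of $N_1$, acting on $c_1$ and $c_2$. Only copy~3 has the transition
$\checkmark$. In addition, the three kinds of instruction get the transitions
\[q^0\to p^j+c_j^*,\qquad q^3+c_j^*\to p^3,\qquad q^j\to p^3,\]
respectively. So $N_2$ may mark one token of counter $j$, and moves to copy~3
when this token witnesses a false test.

Suppose the machine halts. Its faithful run, followed by $\checkmark$, is a trace
of $N_1$. In $N_2$, the places $c_j$ and $c_j^*$ together hold the value of
counter $j$, and $c_j^*$ is marked while the control is in copy $j$. Hence no
faithful run reaches copy~3, and $N_2$ lacks this trace.

Suppose the machine does not halt. Dropping superscripts turns any process of
$N_2$ into one of $N_1$ with the same causal net. Conversely, let $P$ be a
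process of $N_1$. Its events are linearly ordered by the control conditions. If
none is labelled $\checkmark$, then $P$ can be mapped into copy~0. Otherwise its
weak run is not faithful. So there are an event $e$ testing some counter $j$ and
a condition $b$ on $c_j$ that is produced before $e$ and not consumed before $e$.
Map $b$ to $c_j^*$. Map the control conditions to copy~0 before the production of
$b$, to copy $j$ from there until $e$, and to copy~3 after $e$. The producer of
$b$, its consumer if there is one, and $e$ then correspond to the three
additional transitions. This gives a process of $N_2$ with the causal net of $P$.
\qed
\end{proof}

\subsection{Collective tokens}

A \emph{swap} in a process exchanges the outgoing arcs of two causally unrelated
conditions that are mapped to the same place \cite{BD87}. Let $\equiv$ be the
equivalence on processes generated by swaps and isomorphisms that respect $\pi$.
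Its classes are the finite \emph{BD-processes} of \cite{GGS21}. We use the fact
that any two processes of the same firing sequence are $\equiv$-equivalent; see
\cite{BD87}, or apply \cite[Observation~6]{GGS21} inductively.

\begin{definition}\rm
$N_1\approx_\bd N_2$ iff there is a relation between their processes that
contains a pair of initial processes and satisfies, for all related $P_1,P_2$:
\begin{itemize}
\item some $P_1'\equiv P_1$ and $P_2'\equiv P_2$ admit a $\cn$-matching, and
\item each extension of either process can be answered by an equally labelled
  extension of the other, so that the results are related.
\end{itemize}
\end{definition}
Clearly ${\approx_\cn}\subseteq{\approx_\bd}\subseteq{\approx_\il}$.

\begin{theorem}\rm
$\approx_\bd$ is undecidable.
\end{theorem}
\begin{proof}
Given a machine, take places $c_1,c_2,z$. As control places take its states, two
places $\zeta_1,\zeta_2$ for each test instruction $\zeta$, and primed copies of
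all these. The place $c_j$ will hold one token more than the value of counter
$j$. The instructions $(q,+j,p)$ and $(q,-j,p)$ become $q\to p+c_j$ and
$q+2c_j\to p+c_j$. An instruction $\zeta=(q,0j,p)$ becomes
\begin{align*}
q+c_j+z&\goes{(\zeta,1)}\zeta_1+c_j+z,\\
\zeta_1+c_j+z&\goes{(\zeta,2)}\zeta_2+c_j+z&&\text{(the \emph{test})},\\
\zeta_1+2c_j&\goes{(\zeta,2)}\zeta_2'+2c_j&&\text{(the \emph{switch})},\\
\zeta_2+c_j+z&\goes{(\zeta,3)}p+c_j+z.
\end{align*}
Each of these transitions has a twin, with primed and unprimed control places
exchanged. Add $q_f\goes{\checkmark}\emptyset$, without a twin. Let $N_1$ and
$N_2$ be this net with initial markings $q_0+c_1+c_2+z$ and $q_0'+c_1+c_2+z$. The
switch is Jan\v{c}ar's device \cite{Jan95}. The steps around it serve to hide it
in the causal net.

Suppose the machine halts. No switch is enabled along its faithful run, so $N_2$
can follow this run only in the primed copy. It then cannot match $\checkmark$.
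Hence $N_1\not\approx_\il N_2$.

Suppose the machine does not halt. While the control places differ, the defender
answers each transition by its twin, with one exception. When a step $(\zeta,2)$
is taken while the tested counter is positive, she answers a test by a switch,
and a switch by a test. The two markings then coincide, and from there on she
copies every move. Before this exception all steps $(\zeta,2)$ are taken at
counter value zero, so $q_f$ is not reached. Thus she can always answer. Relate
$P_1$ to $P_2$ if they are processes of the two firing sequences
$\sigma_1,\sigma_2$ of such a play. By the fact quoted above, it suffices to find
\emph{some} processes of $\sigma_1$ and $\sigma_2$ with isomorphic causal nets.

Build both in lockstep, consuming corresponding conditions, so that corresponding
conditions lie on the same place up to primes. Only the exceptional step needs
attention. We may assume that the play includes the subsequent step $(\zeta,3)$,
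since the isomorphism restricts to prefixes. On both sides, let the preceding
event $(\zeta,1)$ produce $x$ on $c_j$ and $y$ on $z$. As the counter is
positive, a further condition $x_0$ on $c_j$ is available. Leaving the control
conditions aside, continue as follows.
\begin{itemize}
\item The test consumes $y$ and $x_0$, and produces $x_1$ on $c_j$ and $y_1$ on
  $z$. The event $(\zeta,3)$ after it consumes $x$ and $y_1$.
\item The switch consumes $x$ and $x_0$, and produces $x_1$ and $x_2$ on $c_j$.
  The event $(\zeta,3)$ after it consumes $y$ and $x_2$.
\end{itemize}
Mapping $y,x,x_0,x_1,y_1$ on the side of the test to $x,y,x_0,x_1,x_2$ on the
side of the switch gives an isomorphism. After $(\zeta,3)$, the unconsumed
conditions again correspond to conditions on the same places, so the lockstep
construction can go on. Hence $N_1\approx_\bd N_2$.
\qed
\end{proof}

\section{Conclusion}

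We showed that causal-net bisimilarity is decidable for all finite P/T systems,
and that it is 2-EXPTIME-complete. The proof treats bundles of tokens as
interchangeable, and orders pairs of runs by the bundles they leave behind. The
same argument decides i-causal-net bisimilarity and flow bisimilarity.
Decidability is lost when token flow is replaced by causal order
\cite{Jan95,Esp98}, when branching time is replaced by linear time, and when
processes are compared up to swapping of single tokens.

For $\approx_\late$ and $\approx_\flow$ with unrestricted postsets or initial
markings we have not determined the exact complexity. It lies between 2-EXPTIME
and 3-EXPTIME, the gap being due to the exponential number of bundle types. It
also remains open how far the method extends to equivalences that abstract from
silent transitions, where an answer may have to use tokens that were not
attacked.

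\end{document}
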